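\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\EY}{\mathbb E_{>Y}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\Law}{Law}
\numberwithin{equation}{section}
\title{A short proof of the spacing law for a point scatterer\\ on the cubic three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
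\begin{document}
\maketitle

\begin{abstract}
Lutsko proved that the spacings of the new eigenvalues of a point scatterer
on the cubic three-torus have a limiting law, and that this law gives mass
$s^5\Psi(\log_2(s^{-2}))+o(s^5)$ to $[0,s]$, with $\Psi$ continuous,
positive and periodic. We give simpler proofs of both results. Convergence
is read off from the sign of the Green function at real points. The
small-gap law rests on one Gaussian approximation, valid for every choice
of residues at the small primes, which gives both the existence and the
positivity of the relevant density.
\end{abstract}

\section{Introduction}

The local statistics of quantum energy levels are expected to be Poissonian
when the classical motion is integrable \cite{BT}, and to follow random
matrix theory when it is chaotic \cite{BGS}. Point scatterers, proposed by
\v{S}eba \cite{Seba}, lie between these two cases. For a scatterer on the
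cubic three-torus, Lutsko \cite{Lutsko} recently found the limiting spacing
law and its precise behavior at the origin. This article reproves his two
theorems by a shorter route.

On $\R^3/(2\pi\Z)^3$, the integer $n\geq0$ is a Laplace eigenvalue of
multiplicity
\[
 r(n):=\#\{v\in\Z^3:|v|^2=n\}.
\]
A point scatterer with extension parameter $c\in\R$ creates \emph{new
eigenvalues}. They are the solutions of
\begin{equation}\label{eq:spectral}
 G(w)=c,\qquad
 G(w):=\sum_{n\geq0}r(n)\Bigl(\frac1{n-w}-\frac n{n^2+1}\Bigr);
\end{equation}
see \cite{RU,Kurlberg}. Denote the positive ones by
$\Lambda_1(c)<\Lambda_2(c)<\cdots$, and put
\[
 \rho:=\frac56,\qquad
 s_j(c):=\rho\bigl(\Lambda_{j+1}(c)-\Lambda_j(c)\bigr),\qquad
 \mu_N^{(c)}:=\frac1N\sum_{j=1}^N\delta_{s_j(c)}.
\]

\begin{theorem}[Lutsko]\label{thm:main}
For each fixed $c\in\R$, the measures $\mu_N^{(c)}$ converge weakly as
$N\to\infty$ to a probability measure $\mu$ on $[0,10/3]$ that does not
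depend on $c$. The mean of $\mu$ is one, and $\mu(\{0\})=0$.
\end{theorem}

The measure $\mu$ is defined in \eqref{eq:law}. The second theorem
describes the repulsion between levels.

\begin{theorem}[Lutsko]\label{thm:small}
As $s\downarrow0$,
\[
 \mu([0,s])=s^5\Psi\bigl(\log_2(s^{-2})\bigr)+o(s^5),
\]
where $\Psi$ is continuous, strictly positive and of period one.
Consequently $\mu([0,s])\asymp s^5$.
\end{theorem}

\subsection{Relation to earlier work}
Rudnick--Uebersch\"ar \cite{RU} computed the mean displacement between the
old and new levels in dimension three. Kurlberg \cite{Kurlberg} bounded
the proportion of gaps below $s$ by $O_\gamma(s^{4-\gamma})$ for each
$\gamma>0$, and traced small gaps to high powers of four. Our
Lemma~\ref{lem:window} is a version of his truncation of the spectral
equation.

No result of \cite{Lutsko} is assumed here, but we owe several ideas to that
paper. They are the limiting function on the profinite integers, the proof
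of Lemma~\ref{lem:B2}, and the reduction of Theorem~\ref{thm:small} to a
weighted density for the regular value of that function. The same is true
of expanding in the large primes while keeping the first-order interaction
terms, and of biasing the residues in favor of one pole. As in
\cite{Lutsko}, the one nonclassical arithmetic input is the mean square of
$r(n)$ \cite{CKO}.

The simplifications are as follows. For Theorem~\ref{thm:main}, we write
a gap as the measure of a set of real points. This removes the spaces of
holomorphic functions, the weighted Hilbert transform and the cotangent
sums of \cite{Lutsko}. For Theorem~\ref{thm:small}, we condition on the
primes up to $Y$, whereas \cite{Lutsko} conditions on all primes outside a
dyadic block. Our estimates then hold for \emph{every} value of the
conditioned variables. There are no exceptional events, and neither $L^q$
bounds for the Hilbert transform nor transference are needed. Positivity
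reduces to finding a single good choice of finitely many coordinates, which
replaces the second smoothing theorem and the displacement limit for tilted
measures in \cite[Section~8]{Lutsko}.

The use of $\Zh$ as a probability space for arithmetic functions goes back
to Novoselov \cite{Novoselov}. Freezing coefficients at a scale that depends
on the frequency is the method of Fournier--Printems \cite{FP} for
stochastic differential equations.

\subsection{Proof outline}
The normalized multiplicities are approximated in mean square by periodic
sequences. A random integer $m$ can be coupled to a random point $U\in\Zh$,
and then $G(m+x)-c$, suitably scaled, converges in probability to a function
\[
 H(x)=-\frac{A_0}x+h+Dx+\cdots
\]
built from the singular series at the points $U+k$. The signs converge, and
hence so do the gaps.

A gap of size $s$ needs $A_0$ to be of order $s^2$, which has $2$-adic
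probability of order $s^4$, and $h$ to be of order $s$. It remains to show
that $h$ has a continuous density which is positive at zero. Given the
coordinates of $U$ at the primes $p\leq Y$, the variable $h$ is nearly
Gaussian, with mean $h^{(Y)}$ and width about $Y^{-1/2}$. This gives the
density. The sequence $h^{(Y)}$ moves in steps of size about $1/Y$, and it
can be steered across zero because $\sum1/p$ diverges. At the crossing, zero
lies in the bulk of the Gaussian, and this gives positivity.

\subsection*{Notation}
We write $e(x):=e^{2\pi ix}$, and $p$ always denotes a prime. A principal
value $\PV\sum_k$ is the limit of the sums over $|k|\leq K$. For
$\psi\in C^2(\R^2)$, the norm $\|\psi\|_{C^2}$ is the supremum of the
absolute values of its derivatives of order at most two.

\section{Preliminaries}

\subsection{The spectral equation}
Let $0=n_0<n_1<\cdots$ be the integers with $r(n)>0$. On $(n_{j-1},n_j)$
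the function $G$ increases strictly from $-\infty$ to $+\infty$, so
$\Lambda_j\in(n_{j-1},n_j)$. By the three-squares theorem, the omitted
integers are those of the form $4^\ell(8k+7)$. In particular the classes
$1,2\bmod4$ are never omitted. Hence $n_{j+1}-n_{j-1}\leq4$ and
$0<s_j(c)<10/3$.

\subsection{Congruence probability}
Let $U=(U_p)_p$ have Haar distribution on $\Zh=\prod_p\Z_p$. The
coordinates are independent, and the characters $e(bU/q)$ form an
orthonormal basis of $L^2(\Zh)$. We regard periodic sequences as functions
on $\Zh$. We put $t:=U_2$, and write $\E_t,\PP_t$ for integration over the
odd coordinates with $t$ fixed.

Let $S(q,b):=\sum_{x\bmod q}e(bx^2/q)$. The terms and local factors of the
singular series for three squares are
\[
 \alpha_q(u):=q^{-3}\sum_{\substack{b\bmod q\\(b,q)=1}}S(q,b)^3e(-bu/q),
 \qquad \beta_p:=\sum_{n\geq0}\alpha_{p^n},\qquad \delta_p:=\beta_p-1.
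\]
We recall their classical evaluation; see \cite{Bateman}. The function
$\alpha_q$ is multiplicative in $q$. For $(b,q)=1$, the value of
$|S(q,b)|^2$ is $q$, $0$ or $2q$ according as $q$ is odd, $q\equiv2\pmod4$
or $4\mid q$. For odd $p$, put $\chi_p(u):=\bigl(\frac{-u}p\bigr)$ and let
$c_q$ be the Ramanujan sum. Then
\[
 \alpha_{p^{2n}}(u)=p^{-3n}c_{p^{2n}}(u),\qquad
 \alpha_{p^{2n+1}}(u)=p^{-n-1}\ind_{\{p^{2n}\mid u\}}\,\chi_p(u/p^{2n}).
\]
If $u=p^{2n}u_0$ with $p^2\nmid u_0$, summation gives
$\delta_p(u)=p^{-1}-\theta p^{-n-1}$ with $\theta\in\{0,\,2,\,1+1/p\}$.
Thus
\begin{equation}\label{eq:local}
 \|\alpha_{p^n}\|_\infty\leq2p^{-\lceil n/2\rceil}\quad(\text{all }p),
 \qquad \E\delta_p=0,\qquad |\delta_p|\leq1/p\quad(p>2),
\end{equation}
where for $p=2$ the first bound is the triangle inequality. At the prime
two, $\beta_2(0)=0$, and for $4\nmid u_0$,
\begin{equation}\label{eq:two}
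 \beta_2(4^\ell u_0)=2^{-\ell}
 \begin{cases}3/2,&u_0\equiv1,2\pmod4,\\ 1,&u_0\equiv3\pmod8,\\
 0,&u_0\equiv7\pmod8.\end{cases}
\end{equation}
So the event $E:=\{\beta_2(t)>0\}$ has probability $\rho$. For an integer
$n\geq1$, we have $r(n)>0$ exactly when $\beta_2(n)>0$.

Define
\[
 B_Y:=\prod_{p\leq Y}\beta_p,\qquad W_Y:=\prod_{2<p\leq Y}\beta_p,\qquad
 W:=\limsup_{Y\to\infty}W_Y,\qquad A:=\beta_2W.
\]
By \eqref{eq:local}, the series $\sum\delta_p$ converges almost surely, and
$\E\beta_p^N=1+O_N(p^{-2})$ for odd $p$ and real $N$. Hence $W_Y\to W$
almost surely and $0<W<\infty$. By Fatou's lemma, $W$ has moments of all
positive and negative orders. The $\alpha_q$ are orthogonal, so
$B_Y\to A=\sum_q\alpha_q$ in $L^2$, and
\begin{equation}\label{eq:energy}
 \E A^2=\frac43\sum_{q\text{ odd}}\frac{\varphi(q)}{q^3}
 =\frac{8\zeta(2)}{7\zeta(3)}=\frac{4\pi^2}{21\zeta(3)}.
\end{equation}

\section{Periodic approximation of the multiplicities}

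Put $a(n):=r(n)/(2\pi\sqrt n)$ for $n\geq1$, and $a(n):=0$ for $n\leq0$.
Counting the lattice points of a ball in each class modulo $q$ gives
$\sum_{n\leq u}r(n)e(bn/q)=\frac{4\pi}3q^{-3}S(q,b)^3u^{3/2}+O_q(u)$ for
$u\geq1$. By partial summation,
\begin{equation}\label{eq:mean}
 \sum_{n\leq u}a(n)e(bn/q)=q^{-3}S(q,b)^3\,u+O_q(\sqrt u).
\end{equation}
We also use the theorem of \cite{CKO}, where it is credited to Crandall and
related to earlier work of M\"uller:
\begin{equation}\label{eq:CKO}
 \sum_{n\leq X}r(n)^2\sim\frac{8\pi^4}{21\zeta(3)}X^2.
\end{equation}

\begin{lemma}\label{lem:B2}
For every real periodic sequence $P$,
\[
 \lim_{X\to\infty}\frac1X\sum_{1\leq n\leq X}\bigl(a(n)-P(n)\bigr)^2
 =\E(A-P)^2.
\]
\end{lemma}

\begin{proof}
Expand the square. The mean of $a^2$ is $\E A^2$, by \eqref{eq:CKO},
partial summation and \eqref{eq:energy}. The mean of $aP$ is $\E AP$,
because \eqref{eq:mean} says so when $P$ is a character. The mean of $P^2$
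is $\E P^2$.
\end{proof}

\section{The limiting meromorphic function}\label{sec:limit}

The sums $\sum_{0<|k|\leq K}e(k\theta)/k$ are bounded uniformly in $K$ and
$\theta$, and they converge for each $\theta$. By Parseval,
\[
 \cH f(U):=\PV\sum_{k\ne0}\frac{f(U+k)}k
\]
converges in $L^2(\Zh)$ and defines a bounded operator. Put
\[
 A_k:=A(U+k),\qquad h:=\cH A,\qquad D:=\sum_{k\ne0}\frac{A_k}{k^2}.
\]
Since $D<\infty$ almost surely, the formula
\begin{equation}\label{eq:H}
 H(z):=-\frac{A_0}z+h+\sum_{k\ne0}A_k\Bigl(\frac1{k-z}-\frac1k\Bigr)
\end{equation}
defines a meromorphic function. Almost surely its poles are the integers $k$
with $\beta_2(t+k)>0$, and it increases strictly from $-\infty$ to $+\infty$
between consecutive poles.

On $E$ the origin is a pole. Its neighbors $k_-<0<k_+$ satisfy
$k_+-k_-\leq4$, by \eqref{eq:two}. Let $z_-\in(k_-,0)$ and $z_+\in(0,k_+)$
be the zeros of $H$, and define
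\begin{equation}\label{eq:law}
 g:=z_+-z_-,\qquad \mu:=\Law(\rho g\mid E).
\end{equation}

\section{Convergence of the spacing measures}

We first cut the Green function down to a short window.

\begin{lemma}\label{lem:window}
If $w\geq4$ is not an integer and $1\leq K\leq w/2$, then
\[
 F(w):=\frac{G(w)-c}{2\pi\sqrt w}
 =\sum_{|n-w|\leq K}\frac{a(n)}{n-w}
 +O_c\Bigl(\frac Kw+\frac{\sqrt w}K\Bigr).
\]
\end{lemma}

\begin{proof}
For $n\geq1$ we have
$\frac1{n-w}-\frac n{n^2+1}=\frac w{n(n-w)}+\frac1{n(n^2+1)}$. Therefore
\[
 F(w)=\sum_{n\geq1}a(n)\kappa(n)+O_c(w^{-1/2}),\qquad
 \kappa(u):=\frac{\sqrt{w/u}}{u-w}.
\]
By \eqref{eq:mean}, $\Delta(u):=\sum_{n\leq u}a(n)-u\ll\min(u,\sqrt u)$.
Inside the window $\kappa(n)=(n-w)^{-1}+O(1/w)$, so replacing $\kappa(n)$ by
$(n-w)^{-1}$ there costs $O((K+\sqrt w)/w)$.

The other terms give $\int_J\kappa\,du+\int_J\kappa\,d\Delta$, where
$J:=(0,w-K)\cup(w+K,\infty)$. The function $\kappa$ has the primitive
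$\log\bigl(|u-w|/(\sqrt u+\sqrt w)^2\bigr)$, which vanishes at $0$ and
$\infty$. So the first integral is $O(K/w)$. Integration by parts bounds
the second by a constant times
\[
 \frac{\sqrt w}K+\sqrt w\int_J
 \Bigl(\frac{\min(u^{-1/2},u^{-1})}{|u-w|}+\frac1{(u-w)^2}\Bigr)du
 \ll\frac{\sqrt w}K+\frac{\log w}{\sqrt w}.
\]
This suffices, since $K/w+\sqrt w/K\geq w^{-1/4}$.
\end{proof}

Let $m=m_X$ be uniform on $\{1,\dots,X\}$. As $X\to\infty$, it converges in
law to $U$ in the compact metrizable group $\Zh$. By Skorokhod's
representation theorem \cite[Theorem~6.7]{Billingsley}, we may assume that
$m\to U$ almost surely. Thus, for each $M$, we eventually have
$m\equiv U\pmod M$.

\begin{lemma}\label{lem:pointwise}
For each $x\in\R\setminus\Z$, we have $F(m+x)\to H(x)$ in probability.
\end{lemma}

\begin{proof}
Put $K:=X^{3/4}$ and $T_Kf(u):=\sum_{|k-x|\leq K}f(u+k)/(k-x)$. With
probability tending to one $m\geq X^{7/8}$, and then
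Lemma~\ref{lem:window} gives $F(m+x)=T_Ka(m)+o(1)$.

The kernel of $T_K$ differs from that of the truncated $\cH$ by $O_x(1)$ in
$\ell^1$. So $T_K$ has norm $O_x(1)$ on both $\ell^2(\Z)$ and $L^2(\Zh)$.
Also $T_KA\to H(x)$ in $L^2$, by \eqref{eq:H}. For a real periodic $P$,
write
\[
 T_Ka(m)-T_KA(U)=T_K(a-P)(m)+\bigl(T_KP(m)-T_KP(U)\bigr)+T_K(P-A)(U).
\]
The middle term eventually vanishes. The first term involves $a(n)-P(n)$
only for $-2K\leq n\leq X+2K$, so by Lemma~\ref{lem:B2} its mean square is
$O_x(\E(A-P)^2)+o(1)$. The last term obeys the same bound. Since periodic
functions are dense in $L^2(\Zh)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g_m:=\Lambda_{j+1}-\Lambda_j$ if $m=n_j$. Monotonicity between poles
gives, for $m=n_j$ and on $E$ respectively,
\[
 g_m=\int_{n_{j-1}-m}^{n_{j+1}-m}\ind_{\{xF(m+x)<0\}}\,dx,\qquad
 g=\int_{k_-}^{k_+}\ind_{\{xH(x)<0\}}\,dx.
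\]
The function $\ind_{\{\beta_2>0\}}$ is locally constant on
$\Z_2\setminus\{0\}$. Hence, with probability tending to one, the conditions
$r(m+k)>0$ and $\beta_2(t+k)>0$ agree for all $|k|\leq3$. When they do, $m$
is represented exactly when $E$ occurs, and in that case the two intervals
of integration coincide. Then
\[
 |g_m-g|\leq\int_{-3}^3
 \ind_{\{\operatorname{sgn}F(m+x)\ne\operatorname{sgn}H(x)\}}\,dx.
\]
By Fubini, $\PP(H(x)=0)=0$ for almost every $x$. Lemma~\ref{lem:pointwise}
and dominated convergence now show that the right side tends to zero in
probability. So, for $f\in C([0,10/3])$,
\[
 \frac1X\sum_{0<n_j\leq X}f(s_j(c))\longrightarrow
 \E[\ind_Ef(\rho g)]=\rho\int f\,d\mu.
\]
Take $X=n_N$. The case $f=1$ gives $N\sim\rho n_N$, and the general case
gives $\mu_N^{(c)}\Rightarrow\mu$. The definition \eqref{eq:law} does not
involve $c$, and $0<g<4$. Finally, the mean of $\mu_N^{(c)}$ is
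$\rho(\Lambda_{N+1}-\Lambda_1)/N$, which tends to one.
\end{proof}

\section{Level repulsion}

\subsection{The local Green function and small gaps}
On $E$, put $\tilde g:=\sqrt{h^2+4DA_0}/D$.

\begin{lemma}\label{lem:quadratic}
For $0<s<1$, almost surely on $E$,
\[
 \tilde g\leq\frac s{1+s}\ \Longrightarrow\ g\leq s
 \ \Longrightarrow\ \tilde g\leq\frac s{1-s}.
\]
\end{lemma}

\begin{proof}
Let $\phi_\theta(x):=Dx^2/\theta+hx-A_0$. For $0<|x|\leq s$,
\[
 \phi_{1+s}(x)\leq
 xH(x)=x^2\sum_{k\ne0}\frac{A_k}{k^2(1-x/k)}+hx-A_0
 \leq\phi_{1-s}(x).
\]
The roots of $\phi_\theta$ have opposite signs, and the distance between
them is $\sqrt{\theta^2h^2+4\theta DA_0}/D$. If $g\leq s$, then
$\phi_{1-s}(z_\pm)\geq0$. So the roots of $\phi_{1-s}$ lie in $[z_-,z_+]$,
and $(1-s)\tilde g\leq g$. If $(1+s)\tilde g\leq s$, then the roots of
$\phi_{1+s}$ are at most $s$ apart, and $xH(x)\geq0$ at both. They therefore
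enclose $z_\pm$, and $g\leq s$.
\end{proof}

Put $Z:=(D,W)$ and $\omega:=\max(D,D^{-1},W,W^{-1})$. For every $t$, one
of $j=\pm1$ has $\beta_2(t+j)=3/2$, and then $D\geq W(U+j)$. Together with
Minkowski's inequality and the moments of $W$, this gives
\begin{equation}\label{eq:moments}
 \sup_t\E_t\,\omega^N<\infty\qquad(N\geq1).
\end{equation}

\subsection{From smoothing to the small-gap law}
We need two facts about $h$. They are proved in
Sections~\ref{sec:smoothing} and \ref{sec:positive}, for the version of $h$
fixed in Section~\ref{sec:uniform}.

\begin{proposition}\label{prop:smoothing}
The pair $(h,Z)$, viewed in $L^2$ of the odd coordinates, depends
continuously on $t\in\Z_2$. Uniformly in $t$,
\[
 \bigl|\E_t[\psi(Z)e^{i\xi h}]\bigr|\ll\|\psi\|_{C^2}(1+|\xi|)^{-6/5}.
\]
\end{proposition}

By Fourier inversion, if $\|\psi\|_{C^2}<\infty$, the measure
$\E_t[\psi(Z);\,h\in dx]$ has the density
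\[
 f_\psi(t,x):=\frac1{2\pi}\int_\R e^{-i\xi x}\,\E_t[\psi(Z)e^{i\xi h}]\,d\xi.
\]
It is jointly continuous in $(t,x)$, and it is nonnegative if $\psi\geq0$.

\begin{proposition}\label{prop:positive}
We have $f_1(0,0)>0$.
\end{proposition}

For $y,s,b>0$, put
\[
 \gamma_{t,y}(s,b):=y^{-1}\,\PP_t\bigl(h^2+4y^2bDW\leq y^2s^2D^2\bigr).
\]

\begin{corollary}\label{cor:gamma}
Uniformly in all parameters, $\gamma_{t,y}(s,b)\ll s\min(1,s^6b^{-3})$.
There is a nonzero Radon measure $\nu$ on $(0,\infty)^2$ such that, as
$t\to0$ in $\Z_2$ and $y\downarrow0$,
\[
 \gamma_{t,y}(s,b)\longrightarrow
 \gamma(s,b):=2\int(s^2D^2-4bDW)_+^{1/2}\,\nu(dD,dW).
\]
\end{corollary}

\begin{proof}
The integrand defining $f_\psi$ is also bounded by $\E_t|\psi(Z)|$. Taking
the smaller of the two bounds gives
\[
 |f_\psi(t,x)|\ll\|\psi\|_{C^2}^{5/6}\bigl(\E_t|\psi(Z)|\bigr)^{1/6}.
\]
For $\lambda\geq4$, choose a smooth $\psi_\lambda:\R^2\to[0,1]$ that
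vanishes on $[2/\lambda,\lambda/2]^2$, equals one outside
$(1/\lambda,\lambda)^2$, and has $\|\psi_\lambda\|_{C^2}\ll\lambda^2$. Then
\eqref{eq:moments}, with $N=52$, gives $f_{\psi_\lambda}\ll\lambda^{-7}$.
Also $f_1\ll1$. Splitting into dyadic ranges of $\omega$, we obtain
\begin{equation}\label{eq:tight}
 \PP_t(|h|\leq ysD,\ \omega\geq\lambda)\ll ys\lambda^{-6}
 \qquad(\lambda\geq1).
\end{equation}
The event defining $\gamma_{t,y}$ forces $|h|\leq ysD$ and
$\omega^2\geq D/W\geq b/s^2$. This proves the first assertion.

The positive functional $\psi\mapsto f_\psi(0,0)$ on
$C_c^\infty((0,\infty)^2)$ is given by a Radon measure $\nu$. It is nonzero,
because $\int(1-\psi_\lambda)\,d\nu=f_1(0,0)-O(\lambda^{-7})>0$ for large
$\lambda$. For such test functions $\psi$, and for $\phi\in C_c(\R)$,
\[
 y^{-1}\E_t[\phi(h/y)\psi(Z)]=\int\phi(z)f_\psi(t,yz)\,dz
 \longrightarrow\int\phi\,dz\int\psi\,d\nu.
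\]
Thus $y^{-1}\Law(h/y,Z)$ converges vaguely to $dz\otimes\nu$. If
$\nu(\omega=\lambda)=0$, the set
$\{z^2+4bDW\leq s^2D^2,\ \omega\leq\lambda\}$ is compact and has null
boundary, so its mass converges. Let $\lambda\to\infty$, use
\eqref{eq:tight}, and integrate in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $Q(s):=\PP(E,\ \tilde g\leq s)$. By \eqref{eq:two}, $E$ is the disjoint
union of the sets
\[
 E_{\ell,b}:=\{t:\beta_2(t)=2^{-\ell}b\}\subset4^\ell\Z_2
 \qquad(\ell\geq0,\ b\in\{1,3/2\}).
\]
Their measures are $\pi_b4^{-\ell}$, where $\pi_1:=1/8$ and
$\pi_{3/2}:=1/2$. Take $y=2^{-n/2}$ and write $\ell=n+j$. Since
$A_0=\beta_2(t)W$,
\[
 y^{-5}Q(ys)=\sum_{j\geq-n}\sum_b\pi_b4^{-j}\,
 \E\bigl[\gamma_{t,y}(s,2^{-j}b)\bigm|t\in E_{n+j,b}\bigr].
\]
By Corollary~\ref{cor:gamma}, the terms are $O(\min(4^{-j},2^j))$, uniformly
for bounded $s$. Dominated convergence gives, as $n\to\infty$,
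\begin{equation}\label{eq:Theta}
 2^{5n/2}Q(2^{-n/2}s)\longrightarrow
 \Theta(s):=\sum_{j\in\Z}\sum_b\pi_b4^{-j}\gamma(s,2^{-j}b).
\end{equation}
The same majorant shows that $\Theta$ is continuous on $(0,\infty)$. It is
positive, since $\nu\ne0$ makes the terms with large $j$ positive. Shifting
$n$ by one shows that $s^{-5}\Theta(s)$ is invariant under
$s\mapsto\sqrt2\,s$.

The left side of \eqref{eq:Theta} is monotone in $s$ and the limit is
continuous, so the convergence is uniform on $[1,\sqrt2]$. Hence
$Q(s)=\Theta(s)+o(s^5)$ as $s\downarrow0$. Lemma~\ref{lem:quadratic} gives
\[
 Q\Bigl(\frac s{1+s}\Bigr)\leq\PP(E,\ g\leq s)\leq Q\Bigl(\frac s{1-s}\Bigr).
\]
As $s^{-5}\Theta(s)$ is uniformly continuous in $\log s$, both bounds are
$\Theta(s)+o(s^5)$. The theorem follows from \eqref{eq:law}, with
$\Psi(\log_2(s^{-2})):=\rho^{-1}s^{-5}\Theta(s/\rho)$.
\end{proof}

\subsection{Uniform estimates at the small primes}\label{sec:uniform}
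Fix $\eps:=1/100$. From now on $Y\geq Y_0$, where $Y_0$ is a sufficiently
large absolute integer. Let $\cD_Y$ be the set of squarefree $d\geq1$ whose
prime factors all exceed $Y$, and put $\delta_d:=\prod_{p\mid d}\delta_p$.

\begin{lemma}\label{lem:sup}
Let $d\in\cD_Y$, $f:=B_Y\delta_d$ and $M\in\Z_{\geq1}$. The series
$\PV\sum_{k\ne0}f(u+Mk)/k$ converges uniformly for $u\in\Zh$. Both its sum
and $f$ are bounded in absolute value by $Y^\eps d^{-1+\eps}$.
\end{lemma}

\begin{proof}
Suppose that $P$ has period $q$. Then $P(k)-P(-k)$ has mean zero. Bound the
terms with $|k|\leq q$ trivially and sum the others by parts. This shows
that $\sum_{0<|k|\leq K}P(k)/k$ converges as $K\to\infty$, and is
$O(\|P\|_\infty\log2q)$ uniformly in $K$.

Now $f=\sum\alpha_q$, summed over those $q$ whose prime factors above $Y$
are exactly the prime factors of $d$. Each sequence
$k\mapsto\alpha_q(u+Mk)$ has period $q$. So it suffices to bound
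$\sum\|\alpha_q\|_\infty\log2q$, which we do by Rankin's trick. Put
$\eta:=1/\log Y$. Then $\log2q\ll q^\eta\log Y$, and \eqref{eq:local} gives
$\sum_{n\geq1}\|\alpha_{p^n}\|_\infty p^{n\eta}\leq Cp^{-1+2\eta}$ with $C$
absolute. By Mertens' theorem,
\[
 \sum\|\alpha_q\|_\infty\log2q
 \ll\log Y\prod_{p\leq Y}\Bigl(1+\frac{Ce^2}p\Bigr)
 \prod_{p\mid d}Cp^{-1+2\eta}
 \ll(\log Y)^{O(1)}d^{-1+\eps}.\qedhere
\]
\end{proof}

In particular $h^{(Y)}:=\cH B_Y$ is a continuous function on $\Zh$. Let
$\EY$ denote integration over the coordinates $U_p$ with $p>Y$. The
coordinates with $p\leq Y$, including $t$, are fixed arbitrarily, and every
estimate below is uniform in them. For $d\in\cD_Y$, put
\[
 h_d:=\cH(B_Y\delta_d),\qquad
 Z_d:=\Bigl(\sum_{k\ne0}\frac{(B_Y\delta_d)(U+k)}{k^2},\ W_Y\delta_d\Bigr).
\]
These functions are continuous and $O(Y^\eps d^{-1+\eps})$. Among the free
coordinates they involve only the $U_p$ with $p\mid d$, and they have mean
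zero in each of these. They are therefore orthogonal under $\EY$, and for
any $\mathcal E\subset\cD_Y\cap(v,\infty)$ with $v\geq1$,
\begin{equation}\label{eq:tail}
 \EY\Bigl|\sum_{d\in\mathcal E}h_d\Bigr|^2
 +\EY\Bigl|\sum_{d\in\mathcal E}Z_d\Bigr|^2\ll Y^{2\eps}v^{-1+2\eps}.
\end{equation}

For $Y'>Y$, the function $h^{(Y')}$ is the sum of the $h_d$ over those $d$
with no prime factor above $Y'$. So it is an $L^2$-bounded martingale under
$\EY$. We fix the version $h:=\limsup_{Y'\to\infty}h^{(Y')}$. It equals
$\cH A$ almost everywhere, because $B_{Y'}\to A$ in $L^2$. For every choice
of the fixed coordinates, we then have $Z=\sum_dZ_d$ and
\begin{equation}\label{eq:split}
 h=h^{(Y)}+L+R,\qquad L:=\sum_{p>Y}h_p,\qquad
 R:=\sum_{d\text{ composite}}h_d,
\end{equation}
with convergence in $L^2$ of the free coordinates. The $h_p$ are independent
and centered. Composite elements of $\cD_Y$ exceed $Y^2$, so
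\begin{equation}\label{eq:sizes}
 |h_p|\leq p^{-1+2\eps},\qquad \EY R^2\ll Y^{-2+6\eps},\qquad
 \EY|Z-Z_1|^2\ll Y^{-1+4\eps}.
\end{equation}

The next formula will give both a lower bound for the variance of $L$ and a
way to steer $h^{(Y)}$.

\begin{lemma}\label{lem:correlation}
For $p>Y$ and $0<|j|\leq2$,
\[
 \EY[h_p\,\chi_p(U+j)]=\frac{B_Y(U+j)}{jp}+O(Y^\eps p^{-2}).
\]
\end{lemma}

\begin{proof}
We have $\alpha_p=\chi_p/p$, and the $\alpha_{p^n}$ with $n\geq2$ are
orthogonal to functions of period $p$. The autocorrelation of the Legendre
symbol therefore gives
\begin{equation}\label{eq:legendre}
 \E[\delta_p(U+k)\chi_p(U+j)]=p^{-1}\bigl(\ind_{\{p\mid k-j\}}-p^{-1}\bigr).
\end{equation}
Hence
\[
 p\,\EY[h_p\,\chi_p(U+j)]=\frac{B_Y(U+j)}j
 +\PV\sum_{k\ne0}\frac{B_Y(U+j+pk)}{j+pk}-\frac{h^{(Y)}}p.
\]
Since $(j+pk)^{-1}=(pk)^{-1}+O((pk)^{-2})$, Lemma~\ref{lem:sup} bounds the
last two terms by $O(Y^\eps/p)$.
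\end{proof}

\begin{lemma}\label{lem:gauss}
The variance $\sigma^2:=\EY L^2$ satisfies
$Y^{-1-3\eps}\ll\sigma^2\ll Y^{-1+4\eps}$. If $|\xi|\leq Y^{3/5}$ and
$d\in\cD_Y$ has at most two prime factors, then, uniformly as $Y\to\infty$,
\[
 \prod_{p>Y,\ p\nmid d}\EY e^{i\xi h_p}=(1+o(1))\,e^{-\sigma^2\xi^2/2}.
\]
\end{lemma}

\begin{proof}
The upper bound for $\sigma^2$ follows from \eqref{eq:sizes}. For the lower
bound, choose $j=\pm1$ with $\beta_2(t+j)=3/2$. Then
$B_Y(U+j)\geq\prod_{2<p\leq Y}(1-1/p)\geq Y^{-\eps}$. By
Lemma~\ref{lem:correlation} and Cauchy--Schwarz,
$\EY h_p^2\gg Y^{-2\eps}p^{-2}$. Now use
$\sum_{p>Y}p^{-2}\gg1/(Y\log Y)$.

Since $\xi h_p=o(1)$ uniformly, Taylor's formula gives
\[
 \log\EY e^{i\xi h_p}=-\tfrac12\xi^2\,\EY h_p^2+O(|\xi|^3p^{-3+6\eps}).
\]
The errors sum to $O(Y^{-1/5+6\eps})=o(1)$. Each omitted factor is
$1+o(1)$.
\end{proof}

\subsection{Proof of the smoothing estimate}\label{sec:smoothing}

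\begin{lemma}\label{lem:decay}
If $|\xi|\geq Y^{3/5}$, then
$\bigl|\EY[\psi(Z)e^{i\xi h}]\bigr|\ll\|\psi\|_{C^2}|\xi|^{-6/5}$.
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_{C^2}=1$. By fixing more coordinates and averaging over
them afterwards, we may assume that $|\xi|=Y^{3/5}$. The required bound is
then $O(Y^{-0.72})$. Taylor's formula gives
\[
 \psi(Z)e^{i\xi R}=\psi(Z_1)+\nabla\psi(Z_1)\cdot(Z-Z_1)+i\xi\psi(Z_1)R
 +O(|Z-Z_1|^2+\xi^2R^2).
\]
By \eqref{eq:sizes}, the error has mean $O(Y^{-0.74})$.

The three main terms can be written as $\sum_{d\in\cD_Y}\Phi_d$, where
$\Phi_d=O(Y)$ involves only the free coordinates $U_p$ with $p\mid d$. By
\eqref{eq:tail}, the part with $d>Y^3$ has $L^2$ norm
$O(|\xi|Y^{-3/2+4\eps})=O(Y^{-0.86})$. Each $d\leq Y^3$ has at most two prime
factors. For these $d$, independence and Lemma~\ref{lem:gauss} give
\[
 \bigl|\EY[\Phi_de^{i\xi L}]\bigr|
 \ll Y\prod_{p>Y,\ p\nmid d}\bigl|\EY e^{i\xi h_p}\bigr|
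 \ll Ye^{-\sigma^2\xi^2/2}.
\]
Since $\sigma^2\xi^2\gg Y^{0.17}$, the sum over $d\leq Y^3$ is negligible.
The lemma now follows from \eqref{eq:split}, as $h^{(Y)}$ is constant under
$\EY$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
Take $Y=Y_0$. Each $h_d$ and $Z_d$ is continuous on $\Zh$, and the tails in
\eqref{eq:tail} are small uniformly in $t$. This gives the continuity in
$t$. For $|\xi|\geq Y_0^{3/5}$, average Lemma~\ref{lem:decay} over the odd
coordinates up to $Y_0$. For smaller $\xi$ the bound is trivial.
\end{proof}

\section{Positivity of the density}\label{sec:positive}

Throughout this section $t=0$. The first lemma is in the spirit of Riemann's
rearrangement theorem.

\begin{lemma}\label{lem:cross}
For some $Y>Y_0$, there is a choice of $(U_p)_{2<p\leq Y}$ with
$|h^{(Y)}|<Y^{-9/10}$.
\end{lemma}

\begin{proof}
Fix the odd coordinates up to $Y_0$ in any way, and choose $j\in\{1,-2\}$
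with $jh^{(Y_0)}\leq0$. In both cases $\beta_2(j)=3/2$, so
$b:=B_{Y_0}(U+j)>0$. Draw the $U_p$ with $p>Y_0$ independently, with the
probability densities $1+\chi_p(U_p+j)$, and write $\widetilde\E$ for the
resulting expectation. By \eqref{eq:legendre},
$\widetilde\E\beta_p(U+j)\geq1$. Hence $\widetilde\E B_Y(U+j)\geq b$ for all
$Y\geq Y_0$.

The increment $h^{(p)}-h^{(p-1)}$ is the function $h_p$ for $Y=p-1$. So
Lemma~\ref{lem:correlation} gives
\[
 j\,\widetilde\E\bigl[h^{(p)}-h^{(p-1)}\bigr]\geq b/p-O(p^{-2+\eps}).
\]
Summing over $p$ shows that $j\widetilde\E h^{(Y)}\to+\infty$. Thus some
choice of coordinates makes $jh^{(Y)}$ positive for some $Y$. For this
choice, let $p>Y_0$ be the first prime with $jh^{(p)}>0$. By
\eqref{eq:sizes},
\[
 |h^{(p)}|\leq|h^{(p)}-h^{(p-1)}|\leq p^{-1+2\eps}<p^{-9/10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Take $Y$ from Lemma~\ref{lem:cross}, and put
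\[
 I:=\int_\R\EY e^{i\xi h}\,d\xi.
\]
By Lemma~\ref{lem:decay}, the integral converges absolutely and uniformly in
the fixed coordinates. So $I/2\pi$ is the value at zero of a continuous
conditional density of $h$, and in particular $I\geq0$. By Fubini,
$2\pi f_1(0,0)$ is the average of $I$ over $(U_p)_{2<p\leq Y}$. The set
where $|h^{(Y)}|<Y^{-9/10}$ is open and nonempty, so it has positive
measure. It suffices to show that $I>0$ on this set.

The range $|\xi|>Y^{3/5}$ contributes $O(1)$ to $I$, by
Lemma~\ref{lem:decay}. For $|\xi|\leq Y^{3/5}$, equations \eqref{eq:split}
and \eqref{eq:sizes} and Lemma~\ref{lem:gauss} give
\[
 \operatorname{Re}\EY e^{i\xi h}
 \geq\operatorname{Re}\EY e^{i\xi L}-|\xi|\bigl(|h^{(Y)}|+\EY|R|\bigr)
 \geq\tfrac12e^{-\sigma^2\xi^2/2}-O(|\xi|Y^{-9/10}).
\]
The main term has integral $\gg\min(Y^{3/5},\sigma^{-1})\gg Y^{0.48}$, while
the error has integral $O(Y^{0.3})$. Since $Y>Y_0$ is large, $I>0$.
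\end{proof}

\begin{thebibliography}{99}
\bibitem{Bateman} P.~T. Bateman, On the representations of a number as the
sum of three squares, \emph{Trans. Amer. Math. Soc.} 71 (1951), 70--101.
\bibitem{BT} M.~V. Berry and M.~Tabor, Level clustering in the regular
spectrum, \emph{Proc. Roy. Soc. London Ser. A} 356 (1977), 375--394.
\bibitem{Billingsley} P.~Billingsley, \emph{Convergence of Probability
Measures}, 2nd ed., Wiley, 1999.
\bibitem{BGS} O.~Bohigas, M.-J. Giannoni and C.~Schmit, Characterization of
chaotic quantum spectra and universality of level fluctuation laws,
\emph{Phys. Rev. Lett.} 52 (1984), 1--4.
\bibitem{CKO} S.~K.~K. Choi, A.~V. Kumchev and R.~Osburn, On sums of three
squares, \emph{Int. J. Number Theory} 1 (2005), 161--173.
\bibitem{FP} N.~Fournier and J.~Printems, Absolute continuity for some
one-dimensional processes, \emph{Bernoulli} 16 (2010), 343--360.
\bibitem{Kurlberg} P.~Kurlberg, Level repulsion for arithmetic toral point
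scatterers in dimension~3, arXiv:1805.02428.
\bibitem{Lutsko} C.~Lutsko, Spacing statistics for a point scatterer on the
cubic three-torus, arXiv:2610.10031.
\bibitem{Novoselov} E.~V. Novoselov, A new method in probabilistic number
theory, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 307--364.
\bibitem{RU} Z.~Rudnick and H.~Uebersch\"ar, On the eigenvalue spacing
distribution for a point scatterer on the flat torus, \emph{Ann. Henri
Poincar\'e} 15 (2014), 1--27.
\bibitem{Seba} P.~\v{S}eba, Wave chaos in singular quantum billiard,
\emph{Phys. Rev. Lett.} 64 (1990), 1855--1858.
\end{thebibliography}

\end{document}
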